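\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{nota}[thm]{Notation}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{thm}
\def\a{\mathfrak{a}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\d{\mathrm{D}}
\def\E{\mathcal{E}}
\def\Ext{\operatorname{Ext}}
\def\F{\mathcal{F}}
\def\ge{\geqslant}
\def\H{\mathrm{H}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\M{\mathcal{M}}
\def\m{\mathfrak{m}}
\def\O{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Spec{\operatorname{Spec}}
\def\supp{\operatorname{supp}}
\def\Tor{\operatorname{Tor}}
\def\V{\mathrm{V}}
\def\X{\mathcal{X}}
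\def\xx{\boldsymbol{x}}
\def\Z{\mathbb{Z}}
\begin{document}
\title{Latent regular sequences for modules and for algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $x_1,\dots,x_d$ be elements of a commutative ring $T$ that form a regular sequence on some $T$-module.
Hochster and Huneke asked whether they must form a regular sequence on some $T$-algebra.
We prove that the answer is yes for all rings when $d\le3$.
For each $d\ge4$ we give a counterexample in which $T$ is a normal domain of finite type over a field of characteristic zero.
We then apply these results to big Cohen--Macaulay algebras and to fpqc coverings of regular local rings.
\end{abstract}
\maketitle

\section{Introduction}

Big Cohen--Macaulay modules were constructed by Hochster \cite{Ho75} over noetherian local rings containing a field.
The passage from modules to algebras came much later.
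It is due to Hochster and Huneke \cite{HH92,HH95} in equal characteristic, and Andr\'e \cite{And} obtained both in mixed characteristic.
Hochster \cite{Ho94} and Dietz \cite{D} studied which algebras over a local ring can be mapped to a big Cohen--Macaulay algebra; Dietz calls them {\em seeds}.

Hochster and Huneke \cite{HH09} extended these problems from systems of parameters to arbitrary sequences; see also \cite{HZ}.
A sequence $\xx=x_1,\dots,x_d$ in a commutative ring $T$ is a {\em latent regular sequence} if it is regular on some commutative $T$-algebra, and a {\em latent regular sequence for modules} if it is regular on some $T$-module.
No finiteness condition is placed on the algebra or the module.
They raised the following question.

\begin{ques}[Hochster--Huneke \cite{HH09}]\label{q}
Is every latent regular sequence for modules a latent regular sequence?
\end{ques}

An affirmative answer would deduce the existence of big Cohen--Macaulay algebras from that of big Cohen--Macaulay modules.
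The case $d\le2$ is essentially contained in Hochster's treatment of solid algebras in dimension two \cite{Ho94}.
To our knowledge the question has remained open for every $d\ge3$.

It also has a geometric form.
A ring map $R\to T$ is an fpqc covering if some $T$-algebra is faithfully flat over $R$, and by a criterion of Bourbaki it is pure as soon as some $T$-module is faithfully flat over $R$.
Andr\'e and Fiorot \cite{AF} showed that purity does not imply Bourbaki's condition.
Over a regular local ring, Question \ref{q} asks whether Bourbaki's condition characterizes the fpqc coverings.

Our starting point is the work of Matsui, Nam, Takahashi, Tri and Yen \cite{MNTTY} on $n$-wide subcategories.
They detect the failure of $n$-wideness by modules, possibly infinitely generated, whose local cohomology first appears in a degree greater than $n$.
They settle the case $n=1$ by producing such modules with the transform functor.
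Latent regularity for modules turns out to be exactly a failure of $(d-1)$-wideness (Proposition \ref{wide}), and we carry the transform construction one cohomological degree further.
This leads to both parts of our main result.

\begin{thm}[Theorems \ref{three}, \ref{four} and Corollary \ref{local}]\label{main}
\ 
\begin{enumerate}[\rm(1)]
\item
In any commutative ring, a latent regular sequence for modules of length at most three is a latent regular sequence.
\item
Let $k$ be a field of characteristic zero, and let $d\ge4$.
There are a normal domain $T$ of finite type over $k$ and a sequence $x_1,\dots,x_d$ in $T$ which is regular on some $T$-module but on no $T$-algebra.
\item
The following are equivalent for a noetherian local ring $R$ containing $\Q$.
\begin{enumerate}[\rm(a)]
\item
An $R$-algebra $T$ is a seed whenever some $T$-module is a balanced big Cohen--Macaulay $R$-module.
\item
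$\dim R\le3$.
\end{enumerate}
\end{enumerate}
\end{thm}

Several other ideas are borrowed.
We kill first cohomology by extensions, as in Horrocks' work on vector bundles \cite{Hor}, and by torsors, which are a form of Hochster's algebra modifications \cite{Ho94}.
The hypersurface in Section 5 is a variant of the one in Roberts' computation \cite{R}.
The sign obstruction in Section 4 is modeled on the magic square of Mermin and Peres \cite{Me,Pe} from quantum mechanics.
Its construction needs disjoint lines in $\PP^{d-1}$, which is where $d\ge4$ enters.
We do not decide Question \ref{q} for $d\ge4$ within the class of rings of prime characteristic; see Remark \ref{charp}.

The paper is arranged in the following way.
Section 2 translates latent regularity into the vanishing of local cohomology.
In Section 3 we extend the transform construction, first for algebras and then for graded modules.
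In Section 4 we build a finite algebra over a polynomial ring in four variables on which flat modules and flat algebras behave differently.
Section 5 combines these results and completes the proof of Theorem \ref{main}.

\section{Latent regular sequences and $n$-wide subcategories}

We first fix our terminology.

\begin{conv}
Rings and algebras are unital and need not be noetherian.
They are commutative unless they are called {\em associative}.
Let $\xx=x_1,\dots,x_d$ be a sequence in a ring $T$ with $d\ge1$.
Regularity of $\xx$ on a module $M$ includes the condition $\xx M\ne M$, and $\widehat M$ denotes the $\xx$-adic completion.
We write $\H^i_{\xx}(M)$ for the cohomology of the \v{C}ech complex of $M$ on $\xx$.
This is local cohomology over the noetherian ring $\Z[X_1,\dots,X_d]$, where $X_i$ acts as $x_i$, so the standard facts in \cite{BS} apply.
In particular, $\H^{>d}_{\xx}=0$ and $\H^d_{\xx}(M\otimes_TN)\cong M\otimes_T\H^d_{\xx}(N)$.
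\end{conv}

The next proposition collects known facts that allow us to work with local cohomology alone.

\begin{prop}\label{reg}
Let $M$ be a $T$-module.
\begin{enumerate}[\rm(1)]
\item
If $\xx$ is $M$-regular, then $\H^{<d}_{\xx}(M)=0$.
\item
If $\H^{<d}_{\xx}(M)=0$, then $\H^d_{\xx}(M)\ne0$ if and only if $\xx M\ne M$.
\item
If $\H^{<d}_{\xx}(M)=0$ and $\xx M\ne M$, then $\xx$ is $\widehat M$-regular.
If moreover $T$ contains a field $k$, then $\widehat M$ is flat over $k[X_1,\dots,X_d]$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $S=\Z[X_1,\dots,X_d]$ and $\a=(X_1,\dots,X_d)$.
The Koszul complex gives
$$
\Ext_S^i(S/\a,M)\cong\Tor^S_{d-i}(S/\a,M).
$$
These modules vanish for all $i<d$ if and only if $\H^{<d}_{\xx}(M)=0$, because both conditions say that the first $d$ terms of the minimal injective resolution of $M$ over $S$ have no $\a$-torsion.
In that case
$$
M/\xx M\cong\Ext^d_S(S/\a,M)\cong\Hom_S(S/\a,\H^d_{\xx}(M)).
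$$
This proves (1) and (2).

In (3) we have $\Tor_1^S(S/\a,M)=0$, hence $\Tor_1^S(S/\a^n,M)=0$ for all $n$.
So the associated graded module of $M$ is $(M/\xx M)[X_1,\dots,X_d]$; that is, $\xx$ is $M$-quasi-regular.
An $M$-quasi-regular sequence is $\widehat M$-regular by \cite[Theorem 8.5.1]{BH}.
If $k\subseteq T$, a $k$-linear section of $M\to M/\xx M$ induces an isomorphism $(M/\xx M)[[X_1,\dots,X_d]]\cong\widehat M$.
The left side is the completion of a free module over the noetherian ring $k[X_1,\dots,X_d]$, so it is flat.
\end{proof}

Following \cite{MNTTY}, a subcategory $\X$ of modules is {\em $n$-wide} if it is closed under extensions and, for each exact sequence $0\to M\to X^0\to\cdots\to X^n\to N\to0$ with all $X^i\in\X$, both $M$ and $N$ lie in $\X$.
For noetherian $T$, the subcategory $\supp^{-1}\d(\xx)$ consists of the modules $X$ with $\H^i_{\xx}(X)=0$ for all $i$.
The arguments of \cite[Theorem 4.3 and Proposition 4.10]{MNTTY} give the following interpretation; compare \cite[Section 4]{MT}.

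\begin{prop}\label{wide}
Let $T$ be noetherian.
Then $\xx$ is a latent regular sequence for modules if and only if $\X=\supp^{-1}\d(\xx)$ is not $(d-1)$-wide.
\end{prop}

\begin{proof}
Suppose $\xx$ is $M$-regular.
The first $d$ terms of the minimal injective resolution of $M$ have no $\xx$-torsion, so they lie in $\X$, whereas $M$ does not.

Conversely, suppose $\X$ is not $(d-1)$-wide.
As $\X$ is closed under extensions, there is an exact sequence $0\to M\to X^0\to\cdots\to X^{d-1}\to N\to0$ with all $X^i\in\X$ and with $M$ or $N$ outside $\X$.
Dimension shifting gives $\H^{<d}_{\xx}(M)=0$ and $\H^{d+i}_{\xx}(M)\cong\H^i_{\xx}(N)$ for $i\ge0$.
Hence $\H^d_{\xx}(M)\ne0$, and Proposition \ref{reg} applies.
\end{proof}

We shall use the transform functor in its sheaf-theoretic form.

\begin{rem}\label{trans}
Put $U=\Spec T\setminus\V(\xx)$.
This scheme is quasi-compact and separated, so the cohomology of quasi-coherent sheaves on it commutes with direct sums and filtered colimits.
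Let $\F$ be such a sheaf and put $M=\Gamma(U,\F)$.
Then $\widetilde M|_U=\F$, and the \v{C}ech complex shows
$$
\H^0_{\xx}(M)=\H^1_{\xx}(M)=0,\qquad\H^{i+1}_{\xx}(M)\cong\H^i(U,\F)\quad(i\ge1).
$$
Compare \cite[Proposition 3.9]{MNTTY}.
\end{rem}

\section{Sequences of length at most three}

The transform removes local cohomology in degrees $0$ and $1$.
To remove it in degree $2$, we enlarge the sheaf until its first cohomology vanishes and take sections afterwards.
What has to be checked is that the top cohomology survives.

\begin{thm}\label{three}
Let $\xx=x_1,\dots,x_d$ be a sequence in a ring $T$ with $d\le3$.
If $\xx$ is regular on a $T$-module $M$, then it is regular on some $T$-algebra.
\end{thm}

\begin{proof}
By Proposition \ref{reg} it is enough to find a $T$-algebra $B$ with $\H^{<d}_{\xx}(B)=0$ and $\H^d_{\xx}(B)\ne0$.
Since $M\otimes_T\H^d_{\xx}(T)\cong\H^d_{\xx}(M)\ne0$, we have $\H^d_{\xx}(T)\ne0$.
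For $d=1$ take $B=T/\H^0_{\xx}(T)$, and for $d=2$ take $B=\Gamma(U,\O_U)$.

Let $d=3$.
Given a quasi-coherent $\O_U$-algebra $\C$, we define a $\C$-algebra $\C'$.
Represent each class $\eta\in\H^1(U,\C)$ by a \v{C}ech cocycle $(\eta_{ij})$ for the cover by the sets $U_i=\Spec T_{x_i}$.
On $U_i$ take the polynomial algebra over $\C$ in variables $t_{\eta,i}$, one for each $\eta$.
Glue these algebras by the rule $t_{\eta,i}-t_{\eta,j}=\eta_{ij}$ to obtain $\C'$.
By construction, $\H^1(U,\C)\to\H^1(U,\C')$ is the zero map.

The filtration of $\C'$ by degree in the variables starts with $\C$ and is locally split.
Its successive quotients are free $\C$-modules, since translations do not change leading forms.
Let $\M$ be a quasi-coherent $\C$-module with $\H^1(U,\M)=0$, and put $\M'=\M\otimes_\C\C'$.
Then $\M\subseteq\M'$, and both $\M'$ and $\M'/\M$ have exhaustive ascending filtrations whose successive quotients are direct sums of copies of $\M$.
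Therefore $\H^1(U,\M')=\H^1(U,\M'/\M)=0$.
In particular, $\H^2(U,\M)\to\H^2(U,\M')$ is injective.

Now put $\C_0=\O_U$, $\C_{n+1}=\C_n'$, $\B=\varinjlim\C_n$ and $B=\Gamma(U,\B)$.
Then $\H^1(U,\B)=0$, so $\H^{<3}_{\xx}(B)=0$ by Remark \ref{trans}.
The sheaf $\M=\widetilde M|_U$ satisfies $\H^1(U,\M)\cong\H^2_{\xx}(M)=0$.
Applying the previous paragraph repeatedly, we obtain an injection
$$
0\ne\H^3_{\xx}(M)\cong\H^2(U,\M)\hookrightarrow\H^2(U,\M\otimes\B)\cong\H^3_{\xx}(M\otimes_TB)\cong M\otimes_T\H^3_{\xx}(B).
$$
Thus $\H^3_{\xx}(B)\ne0$.
\end{proof}

The linear version of this construction works over associative algebras.
Here a grading prevents the result from degenerating.

\begin{prop}\label{graded}
Let $k$ be a field and $\xx=x_1,x_2,x_3$ variables of degree one.
Let $E=\bigoplus_{n\ge0}E_n$ be a nonzero graded associative algebra over $k[\xx]$, with $k[\xx]$ acting centrally.
Assume that
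$$
\H^0_{\xx}(E)=\H^1_{\xx}(E)=0,\qquad\H^2_{\xx}(E)_n=0\quad\text{for all }n<0.
$$
Then $\xx$ is regular on some left $E$-module.
\end{prop}

\begin{proof}
Let $\E$ be the sheaf of algebras on $\PP^2$ associated to $E$.
Call a quasi-coherent left $\E$-module $\M$ {\em good} if $\H^0(\PP^2,\M(n))=\H^1(\PP^2,\M(n))=0$ for all $n<0$.
The hypotheses show that $\E(-m)$ is good for every $m\ge0$.
Goodness is preserved by extensions, direct sums and filtered colimits.

Let $\M$ be good.
Every nonzero homogeneous element $\eta$ of $\bigoplus_n\H^1(\PP^2,\M(n))$ has degree $n_\eta\ge0$.
Choose a cocycle $(\eta_{ij})$ for each such $\eta$.
On the three standard charts, glue the sheaves $\M\oplus\bigoplus_\eta\E(-n_\eta)$ by the left $\E$-linear maps $(m,(e_\eta))\mapsto(m+\sum_\eta e_\eta\eta_{ij},(e_\eta))$.
We get an exact sequence
$$
0\to\M\to\M'\to\textstyle\bigoplus_\eta\E(-n_\eta)\to0
$$
in which each $\eta$ lies in the image of a connecting map.
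So $\M'$ is good, and $\H^1(\PP^2,\M(n))\to\H^1(\PP^2,\M'(n))$ is zero for all $n$.

Start with $\E$, iterate, and let $\M_\infty$ be the union.
It is good, and all its twists have zero first cohomology.
The left $E$-module $M=\bigoplus_n\H^0(\PP^2,\M_\infty(n))$ is the module of sections of the pullback of $\M_\infty$ to $\Spec k[\xx]\setminus\V(\xx)$.
Remark \ref{trans} gives $\H^{<3}_{\xx}(M)=0$.
Moreover $M$ contains $E$ and vanishes in negative degrees, so $\xx M\ne M$.
By Proposition \ref{reg}(3), applied over $k[\xx]$, the sequence $\xx$ is regular on the left $E$-module $\widehat M$.
\end{proof}

\section{A finite algebra in four variables}

In this section $k$ is a field of characteristic different from two, $A=k[X_1,\dots,X_4]$ and $\m=(X_1,\dots,X_4)$.
For a finite-dimensional vector space $V$ we put $V_A=A\otimes_kV$.
A linear subspace $L$ of $k^4$ is regarded as a closed subscheme of $\Spec A$ with coordinate ring $k[L]$, and $L^\circ$ denotes the scheme $L\setminus\{0\}$.

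\begin{dfn}
A submodule $N$ of $V_A$ is a {\em subbundle} if it is a direct summand locally on $\Spec A\setminus\{\m\}$.
Its pullback $N|_{L^\circ}$ is then a subsheaf of $V\otimes_k\O_{L^\circ}$.
We say that $v\in V$ {\em lies in $N$ along $L$} if the constant section $v$ belongs to $N|_{L^\circ}$.
For a finite union of subspaces, we require this along each of them.
\end{dfn}

For subbundles $N\subseteq V_A$ and $N'\subseteq V'_A$, we write $N\otimes N'$ for the image of $N\otimes_AN'$ in $(V\otimes_kV')_A$.
It is again a subbundle.

\begin{nota}
Let $e_1,\dots,e_4$ be the standard basis of $k^4$.
From now on $V=\bigwedge^2k^4$, with the symmetric form defined by $v\wedge v'=(v,v')\,e_1\wedge e_2\wedge e_3\wedge e_4$.
Put $w=e_3\wedge e_4$ and $w'=e_1\wedge e_2$, so that $(w,w')=1$.
Let $\Sigma=V\otimes V\otimes k^2$, with the alternating form $\langle\,,\rangle$ obtained by multiplying the forms on the two copies of $V$ and the determinant on $k^2$.
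The vectors
$$
a=w\otimes w\otimes(1,0),\qquad a'=w'\otimes w'\otimes(0,1)
$$
satisfy $\langle a,a'\rangle=1$ and $\langle a',a\rangle=-1$.
\end{nota}

Two vectors that pair nontrivially can lie in one isotropic subbundle, provided that they do so along disjoint sets.

\begin{prop}\label{sep}
Let $S,S'$ be finite unions of two-dimensional subspaces of $k^4$ with $S\cap S'=\{0\}$.
There is a subbundle $D=D(S,S')$ of $V_A$ with $(D,D)=0$ such that $w$ lies in $D$ along $S$ and $w'$ lies in $D$ along $S'$.
\end{prop}

\begin{proof}
Let $J,J'$ be the ideals of $S,S'$.
They have height two, and $J+J'$ is $\m$-primary.
By homogeneous prime avoidance there are forms $f_1,f_2\in J$ that generate an ideal of height two and are a system of parameters of $A/J'$.
We can then choose forms $f_3,f_4\in J'$ that are a system of parameters of $A/(f_1,f_2)$.

Put $f=\sum f_ie_i\in A^4$ and $D=f\wedge A^4$.
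Locally away from $\m$ the vector $f$ is part of a basis of $A^4$, so $D$ is a subbundle.
Clearly $(D,D)=0$.
On $S$ we have $f\wedge e_4=f_3w$ and $f\wedge e_3=-f_4w$, and $f_3,f_4$ have no common zero on $S\setminus\{0\}$.
Hence $w$ lies in $D$ along $S$.
The argument for $w'$ is the same.
\end{proof}

\begin{nota}\label{W}
Let $\Lambda=k\oplus\Sigma\oplus k\varepsilon$ be the graded associative algebra with these components in weights $0,1,2$ and with $hh'=\langle h,h'\rangle\varepsilon$ for $h,h'\in\Sigma$.
Let
$$
W=\Lambda\otimes_k\Lambda=W_0\oplus W_1\oplus W_2\oplus W_3\oplus W_4
$$
be the ordinary tensor product of algebras, with no sign rule.
Then $W_0=k$ and $W_4=ks$, where $s=\varepsilon\otimes\varepsilon$.
The element $s$ is central and annihilates $W_i$ for $i\ge1$.
\end{nota}

The following theorem is the source of the difference between modules and algebras.
Note that $s$ acts nontrivially on $W_A/\m W_A=W$, although $W_A$ is a free $A$-module.

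\begin{thm}\label{square}
There is a commutative $A$-subalgebra $G$ of $W_A$ containing $s$ with the following property.
If $B$ is a flat commutative $A$-algebra and $\psi:G\to B$ is a homomorphism of $A$-algebras, then $\psi(s)\in\m B$.
\end{thm}

\begin{proof}
{\em Step 1: the subbundles.}
Read the index $i$ modulo $4$, and put $o=e_1+e_2+e_3+e_4$.
Define
$$
L_i=ke_i+ke_{i+1},\qquad L_i'=ko+ke_i,\qquad S_i=L_i\cup L_i'\cup L_{i+1}'.
$$
In $\PP^3$, the $L_i$ are the sides of a quadrilateral and the $L_i'$ join its vertices to a fifth point.
Any four of $o,e_1,\dots,e_4$ are linearly independent, so $S_i\cap L_{i+2}=\{0\}$.
For $i=1,2$ put $D_i=D(S_i,L_{i+2})$ and $D_i'=D(L_i,S_{i+2})$, and define submodules of $\Sigma_A$ by
$$
K_i=D_i\otimes D_i'\otimes A^2,\qquad C_i=(D_i\otimes V_A+V_A\otimes D_i')\otimes A^2.
$$
Choosing local complements to $D_i$ and $D_i'$ shows that these are subbundles.
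We have $K_i\subseteq C_i$ and $\langle K_i,C_i\rangle=0$.
Proposition \ref{sep} gives
\begin{equation}\label{along}
\begin{aligned}
&a\text{ lies in $K_i$ along $L_i$, and in $C_i$ along $S_i$;}\\
&a'\text{ lies in $K_i$ along $L_{i+2}$, and in $C_i$ along $S_{i+2}$.}
\end{aligned}
\end{equation}

{\em Step 2: the algebra.}
Consider the subbundles $N_1=K_1\otimes1$, $N_2=1\otimes K_2$ and $N=C_1\otimes C_2$ of $W_A$, and put
$$
G=A\oplus N_1\oplus N_2\oplus N\oplus As.
$$
Since $\langle K_i,C_i\rangle=0$, we have $N_iN_i=N_iN=NN_i=0$ for $i=1,2$.
Elements of $N_1$ commute with elements of $N_2$, and $N_1N_2\subseteq N$.
For $g,g',h,h'\in\Sigma$ we have
\begin{equation}\label{prod}
(g\otimes h)(g'\otimes h')=\langle g,g'\rangle\langle h,h'\rangle s=(g'\otimes h')(g\otimes h).
\end{equation}
So elements of $N$ commute with each other, and $NN\subseteq As$.
Hence $G$ is a commutative subalgebra of $W_A$.

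Put $N_3=N_1$ and $N_4=N_2$, and define elements of $W$ by
$$
\alpha_1=a\otimes1,\quad\alpha_2=1\otimes a,\quad\alpha_3=a'\otimes1,\quad\alpha_4=1\otimes a',\qquad\beta_i=\alpha_{i-1}\alpha_i.
$$
Thus $\beta_1=a\otimes a'$, $\beta_2=a\otimes a$, $\beta_3=a'\otimes a$ and $\beta_4=a'\otimes a'$.
By \eqref{along}, the vector $\alpha_i$ lies in $N_i$ along $L_i$.
As $L_i'\subseteq S_{i-1}\cap S_i$, the vector $\beta_i$ lies in $N$ along $L_i'$.
By \eqref{prod},
\begin{equation}\label{sign}
\beta_1\beta_3=-s,\qquad\beta_2\beta_4=s.
\end{equation}

{\em Step 3: values in a flat algebra.}
Let $\psi:G\to B$ be as in the statement.
Let $N'$ be one of $N_1,N_2,N,As$, and suppose that $v\in W$ lies in $N'$ along a subspace $L$.
Pulling back $\psi:N'\to B$ to $L^\circ$ and applying it to $v$ gives an element
$$
\psi_L(v)\in\Gamma(L^\circ,B\otimes_A\O_{L^\circ})=B\otimes_A\Gamma(L^\circ,\O_{L^\circ}),
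$$
where the equality holds because $B$ is flat.
These elements are compatible with restriction to nonzero subspaces of $L$.
They are also compatible with the multiplications $N_1\times N_2\to N$ and $N\times N\to As$, since $\psi$ is a ring homomorphism.

If $\dim L=2$, then $\Gamma(L^\circ,\O_{L^\circ})=k[L]$, so $\psi_L(v)$ belongs to $B\otimes_Ak[L]$ and has an image in $B/\m B$.
Let $\bar\alpha_i,\bar\beta_i\in B/\m B$ be the images of $\psi_{L_i}(\alpha_i)$ and $\psi_{L_i'}(\beta_i)$, and let $\bar s$ be the image of $\psi(s)$.

The one-dimensional subspace $\ell=ke_i$ is contained in $L_{i-1}$, $L_i$ and $L_i'$.
In $B\otimes_A\Gamma(\ell^\circ,\O_{\ell^\circ})$ we have
$$
\psi_\ell(\beta_i)=\psi_\ell(\alpha_{i-1})\,\psi_\ell(\alpha_i).
$$
By flatness this ring contains $B\otimes_Ak[\ell]$ as a subring.
All three elements lie in that subring, being restrictions from two-dimensional subspaces.
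We may therefore reduce modulo $\m$, and we obtain $\bar\beta_i=\bar\alpha_{i-1}\bar\alpha_i$.

The subspace $ko$ is contained in every $L_i'$.
The same argument with $\ell=ko$ and \eqref{sign} gives $\bar\beta_1\bar\beta_3=-\bar s$ and $\bar\beta_2\bar\beta_4=\bar s$.
Since $B$ is commutative,
$$
-\bar s=\bar\alpha_4\bar\alpha_1\bar\alpha_2\bar\alpha_3=\bar\alpha_1\bar\alpha_2\bar\alpha_3\bar\alpha_4=\bar s.
$$
As $2$ is invertible in $k$, we conclude that $\bar s=0$.
\end{proof}

\section{Sequences of length at least four}

Theorem \ref{square} is not yet a counterexample, because one can map $G$ onto $A$ and send $s$ to zero.
We shall identify $s$ with a nilpotent element that cannot be discarded in this way.

\begin{nota}
Let $k$ be a field of characteristic zero.
Let $P=k[x_1,x_2,x_3,u_1,u_2,u_3]$, graded by $\deg x_i=1$ and $\deg u_i=7$, and put $I=(x_1,x_2,x_3)$.
Define homogeneous elements of degree $12$ by
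$$
\theta=u_1x_1^5+u_2x_2^5+u_3x_3^5,\qquad F=(x_1x_2x_3)^4-\theta.
$$
\end{nota}

The next computation is the place where characteristic zero is needed.

\begin{prop}\label{sl2}
For every $j\ge1$ one has $\H^0_I(P/(F^j))=\H^1_I(P/(F^j))=0$ and
$$
\H^2_I(P/(F^j))_n=0\quad\text{for all }n<7j-10.
$$
\end{prop}

\begin{proof}
Put $H=\H^3_I(P)$.
As $\H^i_I(P)=0$ for $i\ne3$, the first assertion holds, and $\H^2_I(P/(F^j))_n$ is the kernel of $F^j:H_{n-12j}\to H_n$.
So we must show that $F^j$ is injective on $H_\mu$ for $\mu<-10-5j$.
Let $0\ne h\in H_\mu$, and let $h_r$ be its nonzero component of highest degree $r$ in $u_1,u_2,u_3$.
The component of $F^jh$ of degree $r+j$ in these variables is $(-\theta)^jh_r$.
It thus suffices to show that $\theta^j$ is injective on $H_\mu$.

As a $k[u_1,u_2,u_3]$-module, $H$ is free on the monomials $\prod_{i=1}^3x_i^{-5q_i-c_i}$ with $q_i\ge0$ and $1\le c_i\le5$.
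Fix $(c_1,c_2,c_3)$ and identify such a monomial with $\prod_iz_i^{q_i}/q_i!$.
This writes $H$ as a direct sum of copies of $k[z_1,z_2,z_3,u_1,u_2,u_3]$, on each of which $\theta$ acts as $\sum_iu_i\,\partial/\partial z_i$.

This operator and $\sum_iz_i\,\partial/\partial u_i$ generate an action of $\mathfrak{sl}_2$ that preserves total degree, so each copy is a direct sum of finite-dimensional representations.
Polynomials of degree $q$ in the $z_i$ and degree $r$ in the $u_i$ have weight $r-q$, and $\theta$ is the raising operator.
Hence $\theta^j$ is injective on them whenever $q-r\ge j$.
If such a polynomial is a nonzero element of $H_\mu$, then
$$
\mu=7r-5q-(c_1+c_2+c_3)\ge-5(q-r)-15.
$$
For $\mu<-10-5j$ this forces $q-r>j-1$, as required.
\end{proof}

We can now answer Question \ref{q} in the remaining lengths.

\begin{thm}\label{four}
Let $d\ge4$.
There are a normal domain $T$ of finite type over $k$ and a sequence $\xx=x_1,\dots,x_d$ in $T$ which is a latent regular sequence for modules but is not a latent regular sequence.
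\end{thm}

\begin{proof}
{\em Step 1: the module.}
Let $W$ and $s$ be as in Notation \ref{W}, and place $W_i$ in degree $3i$.
Then $F-s$ is a central homogeneous element of degree $12$ in $P\otimes_kW$.
Consider the graded associative algebra $E=(P\otimes_kW)/(F-s)$.
As a $k[s]$-module, $W$ is the direct sum of $k\oplus ks$ and of $W_1,W_2,W_3$, the last three being killed by $s$.
So there is an isomorphism of graded $P$-modules
$$
E\cong P/(F^2)\ \oplus\ \bigoplus_{i=1}^3\bigl(P/(F)\bigr)(-3i)^{\oplus\dim W_i}.
$$
By Proposition \ref{sl2}, the module $\H^2_I(P/(F^2))$ vanishes in degrees less than $4$, and $\H^2_I(P/(F))$ vanishes in degrees less than $-3$.
Hence $\H^2_I(E)$ vanishes in negative degrees.
Also $\H^0_I(E)=\H^1_I(E)=0$.
Proposition \ref{graded} provides a left $E$-module $M'$ on which $x_1,x_2,x_3$ is regular.
Adjoin central variables $x_4,\dots,x_d$.
Then $\xx$ is regular on the left $E[x_4,\dots,x_d]$-module $M=M'[x_4,\dots,x_d]$.

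{\em Step 2: the ring.}
Let $\varphi:W_A\to E[x_4,\dots,x_d]$ be the homomorphism that extends the natural map on $W$ and sends $X_i$ to $x_i^5$ for $1\le i\le4$.
Let $G$ be as in Theorem \ref{square}, and let $T_0$ be the subring of $E[x_4,\dots,x_d]$ generated by $\varphi(G)$ and the image of $P[x_4,\dots,x_d]$.
That image is central, and $G$ is commutative and finite over $A$.
So $T_0$ is a commutative $k$-algebra of finite type.
We have $\varphi(s)=F$ in $T_0$, and $\xx$ is regular on the $T_0$-module $M$.

Suppose that $\xx$ is regular on a $T_0$-algebra $B$.
By Proposition \ref{reg} we may replace $B$ by $\widehat B$ and assume that it is flat over $k[x_1,\dots,x_d]$.
Then $B$ is flat over $A$ through $X_i\mapsto x_i^5$.
Theorem \ref{square} gives $F\in(x_1^5,\dots,x_4^5)B$, and therefore
$$
(x_1x_2x_3)^4\in(x_1^5,\dots,x_d^5)B.
$$
But $B/(x_1^5,\dots,x_d^5)B$ is a nonzero flat algebra over the artinian local ring $k[x_1,\dots,x_d]/(x_1^5,\dots,x_d^5)$, so it contains that ring.
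As $(x_1x_2x_3)^4$ is nonzero there, we have a contradiction.
Thus $\xx$ is not a latent regular sequence in $T_0$.

{\em Step 3: passage to a normal domain.}
Write $T_0=Q/(g_1,\dots,g_r)$, where $Q$ is a polynomial ring over $k$ having $x_1,\dots,x_d$ among its variables.
For $n\ge1$ put
$$
T_n=Q[y_{ij}\mid1\le i\le d,\ 1\le j\le r]\Big/\Bigl(g_j-\sum_{i=1}^dx_i^ny_{ij}\ \Big|\ 1\le j\le r\Bigr).
$$
Sending each $y_{ij}$ to zero defines a map $T_n\to T_0$, so $M$ is a $T_n$-module.

Suppose that for every $n\ge1$ the sequence $\xx$ is regular on some $T_n$-algebra $B_n$.
Then it is regular on the $Q$-algebra $B=\varinjlim_m\prod_{n\ge m}B_n$; here $\xx B\ne B$ because $\xx B_n\ne B_n$ for all $n$.
Each $g_j$ lies in every power of $\xx B$, so $\widehat B$ is a $T_0$-algebra.
By Proposition \ref{reg} the sequence $\xx$ is regular on $\widehat B$, contrary to Step 2.
We can therefore fix $n\ge1$ such that $\xx$ is not a latent regular sequence in $T_n$.

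Let $U=\Spec T_n\setminus\V(\xx)$.
After inverting $x_i$ one can solve the equations for $y_{i1},\dots,y_{ir}$, so $(T_n)_{x_i}$ is a polynomial ring over $Q_{x_i}$.
These charts meet each other.
Hence $U$ is smooth and irreducible, and $\Gamma(U,\O_U)$ is a normal domain.
Let $T$ be the normalization of the image of $T_n$ in $\Gamma(U,\O_U)$.
It is a normal domain of finite type over $k$ contained in $\Gamma(U,\O_U)$.
Since $\H^0_{\xx}(M)=\H^1_{\xx}(M)=0$, we have $M=\Gamma(U,\widetilde M)$, so $M$ is a $T$-module.
Finally, $\xx$ is regular on no $T$-algebra, because every $T$-algebra is a $T_n$-algebra.
\end{proof}

Recall that a module over a noetherian local ring $R$ is {\em balanced big Cohen--Macaulay} if every system of parameters is regular on it.
An $R$-algebra is a {\em seed} if it admits an $R$-algebra map to an algebra with this property.
If one system of parameters is regular on $M$, then $\widehat M$ is balanced big Cohen--Macaulay \cite[Corollary 8.5.3]{BH}.

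\begin{cor}\label{local}
Let $R$ be a noetherian local ring of dimension $d$.
\begin{enumerate}[\rm(1)]
\item
Let $d\le3$, and let $T$ be an $R$-algebra.
If some $T$-module is a balanced big Cohen--Macaulay $R$-module, then $T$ is a seed.
\item
Let $d\ge4$ and $\Q\subseteq R$.
There is an $R$-algebra $T'$ of finite type which is not a seed, although some $T'$-module is a balanced big Cohen--Macaulay $R$-module.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The case $d=0$ is trivial.
Otherwise apply Theorem \ref{three} to a system of parameters of $R$, and complete the resulting algebra.

(2) Take $T$ and $\xx$ from Theorem \ref{four} with $k=\Q$.
Put $S=\Q[X_1,\dots,X_d]$.
Map $S$ to $T$ by $\xx$ and to $R$ by a system of parameters, and put $T'=T\otimes_SR$.
Then $T'$ is not a seed.
By Proposition \ref{reg}(3) there is a $T$-module $M$, flat over $S$, with $\xx M\ne M$.
Let $N$ be an $R$-module on which the chosen parameters are regular; it exists by \cite{Ho75}.
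By flatness of $M$, and since $(M/\xx M)\otimes_\Q(N/\xx N)\ne0$, the parameters are regular on the $T'$-module $M\otimes_SN$.
Its completion is the required module.
\end{proof}

Over a regular local ring, the balanced big Cohen--Macaulay modules are exactly the faithfully flat ones \cite[6.7]{HH92}.
We thus obtain the geometric form of our result.

\begin{cor}
Let $R$ be a regular local ring containing $\Q$.
Then $\dim R\le3$ if and only if every ring map $R\to T$ for which some $T$-module is faithfully flat over $R$ is an fpqc covering.
\end{cor}

We close by explaining why the construction does not carry over to prime characteristic.

\begin{rem}\label{charp}
By Propositions \ref{sl2} and \ref{graded}, the sequence $x_1,x_2,x_3$ is regular on some $P/(F^2)$-module.
It is regular on no $P/(F)$-module, because $(x_1x_2x_3)^4\in(x_1^5,x_2^5,x_3^5)$ in $P/(F)$.
By Proposition \ref{wide}, this says that $\supp^{-1}\d(I)$ is $2$-wide over $P/(F)$ but not over $P/(F^2)$.
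The proof of Theorem \ref{four} relies on this dependence on nilpotents.

There is no such dependence for a noetherian ring $T$ of characteristic $p>0$.
If $\xx$ is regular on $M$, then restricting scalars along a high power of the Frobenius map gives a $T_{\mathrm{red}}$-module on which $\xx$ is regular.
We do not know the answer to Question \ref{q} for $d\ge4$ when $T$ is required to have characteristic $p$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{And}
Y. Andr\'e, La conjecture du facteur direct, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 127} (2018), 71--93.
\bibitem{AF}
Y. Andr\'e and L. Fiorot, On the canonical, fpqc, and finite topologies on affine schemes. The state of the art, arXiv:1912.04957.
\bibitem{BS}
M. P. Brodmann and R. Y. Sharp, {\em Local cohomology}, second edition, Cambridge University Press, 2013.
\bibitem{BH}
W. Bruns and J. Herzog, {\em Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
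\bibitem{D}
G. D. Dietz, Big Cohen--Macaulay algebras and seeds, {\em Trans. Amer. Math. Soc.} {\bf 359} (2007), 5959--5989.
\bibitem{Ho75}
M. Hochster, {\em Topics in the homological theory of modules over commutative rings}, CBMS Regional Conference Series in Mathematics {\bf 24}, American Mathematical Society, 1975.
\bibitem{Ho94}
M. Hochster, Solid closure, {\em Contemp. Math.} {\bf 159} (1994), 103--172.
\bibitem{HH92}
M. Hochster and C. Huneke, Infinite integral extensions and big Cohen--Macaulay algebras, {\em Ann. of Math. (2)} {\bf 135} (1992), 53--89.
\bibitem{HH95}
M. Hochster and C. Huneke, Applications of the existence of big Cohen--Macaulay algebras, {\em Adv. Math.} {\bf 113} (1995), 45--117.
\bibitem{HH09}
M. Hochster and C. Huneke, Quasilength, latent regular sequences, and content of local cohomology, {\em J. Algebra} {\bf 322} (2009), 3170--3193.
\bibitem{HZ}
M. Hochster and W. Zhang, Content of local cohomology, parameter ideals, and robust algebras, {\em Trans. Amer. Math. Soc.} {\bf 370} (2018), 7789--7814.
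\bibitem{Hor}
G. Horrocks, Vector bundles on the punctured spectrum of a local ring, {\em Proc. London Math. Soc. (3)} {\bf 14} (1964), 689--713.
\bibitem{MNTTY}
H. Matsui, T. T. Nam, R. Takahashi, N. M. Tri and D. N. Yen, Cohomological dimensions of specialization-closed subsets and subcategories of modules, arXiv:1912.05776.
\bibitem{MT}
H. Matsui and R. Takahashi, Filtrations in module categories, derived categories and prime spectra, arXiv:1912.10584.
\bibitem{Me}
N. D. Mermin, Simple unified form for the major no-hidden-variables theorems, {\em Phys. Rev. Lett.} {\bf 65} (1990), 3373--3376.
\bibitem{Pe}
A. Peres, Incompatible results of quantum measurements, {\em Phys. Lett. A} {\bf 151} (1990), 107--108.
\bibitem{R}
P. Roberts, A computation of local cohomology, {\em Contemp. Math.} {\bf 159} (1994), 351--356.
\end{thebibliography}
\end{document}
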